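\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\Tm}{T_{\rm max}}

\title{A short proof of global boundedness and finite time blow-up\\
for a quasilinear chemotaxis-May-Nowak model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give short proofs of the theorems of J.~Wang and M.~Wang on the chemotaxis-May-Nowak model with a diffusivity $D(u)$ of order $u^{m-1}$. One argument yields global boundedness for $m>1+\frac n2-\frac2n$ in all dimensions $n\ge2$, whether the equation for the infected cells is elliptic or parabolic. It rests on a test function that is singular at the maximal value of $u$, and it uses neither maximal Sobolev regularity nor a Moser iteration. Radial blow-up for $m<1$ and $n\in\{2,3\}$ in the parabolic-elliptic-parabolic case follows from one local moment. A brief supplement recovers the wider boundedness ranges found recently by Bai, Li, Liu and Luo and by Bai, Li and Liu.
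\end{abstract}

\section{Introduction}

The May-Nowak model \cite{NB} describes a viral infection within a host through the densities $u$ of healthy cells, $v$ of infected cells and $w$ of free virus. Stancevic et al.\ \cite{St} added diffusion and let the healthy cells move up the gradient of $v$. For linear diffusion, boundedness has been obtained by weakening the taxis or the infection term \cite{BPTM,Fu,W19}, while Tao and Winkler \cite{TW21} found radial solutions that blow up when the equation for $v$ is elliptic and $n\in\{2,3\}$.

J.~Wang and M.~Wang \cite{WW} studied the quasilinear version
\begin{equation}\label{sys}
\begin{cases}
u_t=\nabla\cdot(D(u)\nabla u)-\chi\nabla\cdot(u\nabla v)-u-uw+\varphi,&x\in\Omega,\ t>0,\\
\kappa v_t=\Delta v-v+uw,&x\in\Omega,\ t>0,\\
w_t=\Delta w-w+v,&x\in\Omega,\ t>0,\\
\partial_\nu u=\partial_\nu v=\partial_\nu w=0,&x\in\partial\Omega,\ t>0,\\
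(u,\kappa v,w)(x,0)=(u_0,\kappa v_0,w_0)(x),&x\in\Omega.
\end{cases}
\end{equation}
Our aim is to prove their results by simpler means. As in \cite{WW}, $\Omega\subset\R^n$ is a smooth bounded domain, $n\ge2$, $\chi>0$, $\kappa\in\{0,1\}$, the function $D\in C^2([0,\infty))$ is positive, and $\varphi$ is continuous with $0\le\varphi\le\varphi_*$. The data $u_0,w_0$, and also $v_0$ if $\kappa=1$, are nonnegative nonzero elements of $W^{2,\infty}(\Omega)$ with zero normal derivative. If $\kappa=0$ we put $v_0=0$. We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$.

The theorems concern the maximal classical solution supplied by the standard local theory; see \cite{TW11,WD} and the formulation in \cite[Lemma 1.1]{WW}. We record its properties.

\begin{lemma}\label{local}
The maximal classical solution of \eqref{sys} is unique and nonnegative. If $\Tm\in(0,\infty]$ is its existence time, then $u$, $\kappa v$ and $w$ belong to $C^0(\bar\Omega\times[0,\Tm))\cap C^{2,1}(\bar\Omega\times(0,\Tm))$, and $v\in C^{2,0}(\bar\Omega\times(0,\Tm))$. If $\Tm<\infty$, then $\|u(t)\|_\infty+\|w(t)\|_\infty$ is unbounded on $(0,\Tm)$.
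\end{lemma}

We begin with boundedness, for both values of $\kappa$ at once.

\begin{theorem}\label{bdd}
Let $\kappa\in\{0,1\}$, $n\ge2$ and $m>1+\frac n2-\frac2n$. If $D(h)\ge k_Dh^{m-1}$ on $[0,\infty)$ for some $k_D>0$, then $\Tm=\infty$ and
\[
\sup_{t>0}\big(\|u(t)\|_\infty+\|v(t)\|_{W^{1,\infty}(\Omega)}+\|w(t)\|_\infty\big)<\infty.
\]
\end{theorem}

For $\kappa=1$ this is \cite[Theorem 1.3]{WW}. For $\kappa=0$ it contains \cite[Theorem 1.1]{WW}, which requires $m>\frac32$ if $n=2$ and $m>2+\frac n2-\frac2n$ if $n\ge3$.

The second result concerns weak diffusion. Let $B_r$ denote the ball of radius $r$ about the origin.

\begin{theorem}\label{blow}
Let $\kappa=0$, $n\in\{2,3\}$ and $\Omega=B_R$, let $\varphi$ be radial in $x$, and assume that $D(h)\to0$ as $h\to\infty$. Given $\mu>0$ and $\beta\ge\alpha>0$, there is $r_*\in(0,R)$ with the following property. If $u_0$ and $w_0$ are radial,
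\begin{equation}\label{data}
\int_\Omega u_0\dd x=\mu,\qquad \alpha\le w_0\le\beta,
\end{equation}
and $\int_{B_{r_*}}u_0\dd x\ge\mu/2$, then $\Tm<\infty$ and $\limsup_{t\uparrow\Tm}\|u(t)\|_\infty=\infty$.
\end{theorem}

The hypothesis on $D$ holds if $D(h)\le K_Dh^{m-1}$ with $m<1$, so this covers Theorem 1.2 and Proposition 1.1 of \cite{WW}. The symmetry of $\varphi$ is not listed in those statements. It is used tacitly in their proof, which works with a radial solution, and it is explicit in the later paper \cite{BLL}.

The range of $m$ has since been enlarged by Zheng and Wang (as reported in \cite{BLLL}), by Bai, Li, Liu and Luo \cite{BLLL}, and, for $n=3$ and $D(h)=(1+h)^{m-1}$, by Bai, Li and Liu \cite{BLL}. Our method reaches their ranges too.

\begin{theorem}\label{wide}
Theorem \ref{bdd} remains true for $m>2-\frac2n$ if $n\in\{2,3\}$, and for $m>1+\frac n4$ if $n\ge4$.
\end{theorem}

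The boundedness proofs in \cite{BLL,BLLL,WW} split into cases according to $\kappa$ and $n$. They first estimate $\int_\Omega u^p$ for large $p$, using Gagliardo-Nirenberg inequalities and, in several of the cases, weighted maximal Sobolev regularity. They then pass to $L^\infty$ by a Moser iteration such as \cite[Lemma A.1]{TW12}. We bypass both stages. Fix $p>\frac n2$, and let $U$, $W$ and $N$ be one plus the suprema of $\|u\|_\infty$, $\|w\|_\infty$ and $\|uw\|_p$ over a time interval $(0,T]$. We show that
\[
U^{m-1}\le CN,\qquad W\le CN^{\frac n{n+2}},\qquad N\le CU^{1-\frac1p}W,
\]
and Theorem \ref{bdd} follows by eliminating $W$ and $N$. The second inequality comes from Duhamel's formula and the third from H\"older's inequality. For the first we use a functional that starts at $0$ and becomes infinite when $u$ attains its maximum. At the time when it first equals $1$ its derivative is nonnegative, and this fact gives the estimate. Besides the local theory, we quote only the $L^p$-$L^q$ estimates for the heat semigroup and the Sobolev and Poincar\'e inequalities.

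Several ingredients have precedents. A test function that is nearly singular at the supremum occurs in the proof of \cite[Theorem 8.16]{GT}. Bernis and Friedman \cite{BF} combined a singular integral with continuity in space to keep solutions of thin film equations away from zero. Sublinear inequalities between suprema in time are a common device in chemotaxis; see, e.g., \cite[Lemma 3.2]{BBTW}. For blow-up we follow the strategy of \cite{TW21,WW}, which is to bound $w$ from both sides and then argue as for the Keller-Segel system. In place of their equation for the cumulated mass, we use Nagai's moment $\int u|x|^n$ \cite{Na}, localized in the spirit of \cite{BKZ}.

Section 2 contains the estimates for $v$ and $w$. Theorems \ref{bdd} and \ref{blow} are proved in Section 3. Section 4, which is not needed for them, gives Theorem \ref{wide}.

\section{Preliminaries}

Fix $T\in(0,\Tm)$ and put
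\[
[f]_p:=1+\sup_{0<t\le T}\|f(t)\|_p,\qquad 1\le p\le\infty.
\]
By Lemma \ref{local}, $[u]_\infty$ and $[w]_\infty$ are finite. Constants $C$ may depend on the data and on the exponents, but never on $T$.

Let $S(t)={\rm e}^{t(\Delta-1)}$, with Neumann boundary conditions. Then $\|S(t)f\|_p\le{\rm e}^{-t}\|f\|_p$. Moreover, if $1\le p\le q\le\infty$ and $\lambda=\frac n2\big(\frac1p-\frac1q\big)$, then for all $t>0$
\begin{equation}\label{heat}
\|S(t)f\|_q\le C{\rm e}^{-t}\big(1+t^{-\lambda}\big)\|f\|_p,\qquad
\|\nabla S(t)f\|_q\le C{\rm e}^{-t}\big(1+t^{-\frac12-\lambda}\big)\|f\|_p,
\end{equation}
with $C=C(p,q,\Omega)$. This follows from \cite[Lemma 1.3]{W10} after splitting off the mean of $f$.

The infection term cancels when the three equations are added, which gives the usual mass bound.

\begin{lemma}\label{mass}
Let $Y(t):=\int_\Omega\big(u+\kappa v+\frac12w\big)\dd x$, and fix any $M\ge\max\{Y(0),2\varphi_*|\Omega|\}$. Then $Y\le M$ on $[0,\Tm)$.
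\end{lemma}

\begin{proof}
We have $Y'=\int_\Omega\big(\varphi-u-\frac12v-\frac12w\big)\dd x\le\varphi_*|\Omega|-\frac12Y$.
\end{proof}

The next lemma removes the distinction between $\kappa=0$ and $\kappa=1$.

\begin{lemma}\label{lv}
Let $1\le p\le q\le\infty$. Then
\[
[v]_q\le C[uw]_p\quad\text{if }\ \tfrac1p-\tfrac1q<\tfrac2n,
\qquad
[\nabla v]_q\le C[uw]_p\quad\text{if }\ \tfrac1p-\tfrac1q<\tfrac1n.
\]
\end{lemma}

\begin{proof}
Put $f(t)=(uw)(t)$ for $t>0$ and $f(t)=v_0-\Delta v_0\in L^\infty(\Omega)$ for $t\le0$. Then
\begin{equation}\label{rep}
v(t)=\int_0^\infty S(s)f(t-\kappa s)\dd s,\qquad 0<t\le T.
\end{equation}
For $\kappa=0$ this is the identity $(1-\Delta)^{-1}=\int_0^\infty S(s)\dd s$. For $\kappa=1$ it is Duhamel's formula, since the same identity gives $S(t)v_0=\int_t^\infty S(s)(v_0-\Delta v_0)\dd s$. Now apply \eqref{heat}. The two kernels there are integrable over $(0,\infty)$ when $\lambda<1$ and $\lambda<\frac12$, respectively.
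\end{proof}

Finally, a bound for $w$ in a weak norm makes its supremum sublinear in $v$.

\begin{lemma}\label{lw}
Let $1\le r<\infty$ and $\frac n2<q\le\infty$. Then
\[
[w]_\infty\le C[w]_r[v]_q^{\theta},\qquad\text{where }\ \theta=\frac{n/r}{n/r+2-n/q}<1.
\]
\end{lemma}

\begin{proof}
Let $0<\delta\le1$, $0<t\le T$ and $\tau=\min\{t,\delta\}$. In the formula
\[
w(t)=S(\tau)w(t-\tau)+\int_0^\tau S(s)v(t-s)\dd s
\]
the first term is at most $\|w_0\|_\infty$ if $t\le\delta$, and at most $C\delta^{-\frac n{2r}}[w]_r$ if $t>\delta$. Applying \eqref{heat} to the integral as well, we get
\[
[w]_\infty\le C\delta^{-\frac n{2r}}[w]_r+C\delta^{1-\frac n{2q}}[v]_q.
\]
Choose $\delta$ with $\delta^{-\frac n{2r}}=[v]_q^\theta$. Then $\delta\le1$ and $\delta^{1-\frac n{2q}}[v]_q=[v]_q^\theta$.
\end{proof}

\section{Global boundedness and finite time blow-up}

\subsection{Global boundedness ($\kappa\in\{0,1\}$)}

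The main step bounds the supremum of $u$ directly by the drift.

\begin{lemma}\label{key}
Let $m\ge1$, $D(h)\ge k_Dh^{m-1}$ and $n<q<\infty$. Then $[u]_\infty^{m-1}\le C[\nabla v]_q$.
\end{lemma}

\begin{proof}
Denote the maximum of $u$ on $\bar\Omega\times[0,T]$ by $2K$. Since $[\nabla v]_q\ge1$, we may assume that
\begin{equation}\label{K}
K\ge\max\{1,\ \|u_0\|_\infty,\ \varphi_*,\ 2M/|\Omega|\}.
\end{equation}
Let $T_0\in(0,T]$ be the first time at which $u$ takes the value $2K$, say at $x_0\in\bar\Omega$. Fix $a>0$ with $\frac1q+\frac1{2a}<\frac1n$. In particular $2a>n\ge2$. For $0\le s<2$ and $0\le t<T_0$ define
\[
g(s):=\big((2-s)^{-a}-1\big)_+,\qquad z:=g(u/K),\qquad E(t):=\int_\Omega z^2\dd x.
\]
As $F:=g^2$ is of class $C^1$, we have $E\in C^0([0,T_0))\cap C^1((0,T_0))$. Also $E(0)=0$, because $u_0\le K$.

\smallskip
{\it Step 1: Choosing a time}. The function $u(\cdot,T_0)$ is Lipschitz, so $2-u(x,T_0)/K\le L|x-x_0|$ for some $L>0$, whose size plays no role. By Fatou's lemma,
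\[
\liminf_{t\uparrow T_0}E(t)\ge\int_\Omega\big((L|x-x_0|)^{-a}-1\big)_+^2\dd x=\infty,
\]
since $2a>n$ and $\Omega$ contains an open cone with vertex $x_0$. Hence there is a first time $t_0\in(0,T_0)$ at which $E$ equals $1$, and
\begin{equation}\label{t0}
\|z(t_0)\|_2=1,\qquad E'(t_0)\ge0.
\end{equation}

{\it Step 2: Testing the equation for $u$}. The function $F'$ is nonnegative, locally Lipschitz and zero on $[0,1]$. On $(1,2)$ we have $g'=a(1+g)^{1+\frac1a}$ and $0\le gg''\le(1+\frac1a)(g')^2$, so that
\[
2(g')^2\le F''\le6(g')^2.
\]
Write $s=u/K$. On the set $A:=\{x\in\Omega:u(x,t)>K\}$ we have $1<s<2$ and $D(u)\ge k_DK^{m-1}$, and \eqref{K} gives $\varphi-u-uw\le0$ there. Testing the first equation of \eqref{sys} with $F'(s)/K$ therefore yields
\begin{align*}
E'&\le-\int_AF''(s)D(u)|\nabla s|^2\dd x+\chi\int_AF''(s)\,s\,\nabla s\cdot\nabla v\dd x\\
&\le-2k_DK^{m-1}\|\nabla z\|_2^2+12a\chi\int_\Omega(1+z)^{1+\frac1a}|\nabla z||\nabla v|\dd x.
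\end{align*}
Define $\sigma$ by $\frac1{2a}+\frac1\sigma+\frac12+\frac1q=1$. Then $\frac1\sigma>\frac12-\frac1n$, so $W^{1,2}(\Omega)\hookrightarrow L^\sigma(\Omega)$. By H\"older's inequality,
\begin{equation}\label{E}
E'\le-2k_DK^{m-1}\|\nabla z\|_2^2+12a\chi\,\|1+z\|_2^{1/a}\,\|1+z\|_\sigma\,\|\nabla z\|_2\,\|\nabla v\|_q.
\end{equation}

{\it Step 3: Evaluating at $t_0$}. The function $z$ vanishes outside $A$, and $|A|\le M/K\le|\Omega|/2$ by Lemma \ref{mass} and \eqref{K}. Its mean $\bar z$ thus satisfies $\|\bar z\|_2\le\|z\|_2/\sqrt2$. At time $t_0$, Poincar\'e's inequality now gives $1=\|z\|_2\le C\|\nabla z\|_2$, and consequently
\[
\|1+z\|_2\le C,\qquad \|1+z\|_\sigma\le C(1+\|\nabla z\|_2)\le C\|\nabla z\|_2.
\]
From \eqref{t0} and \eqref{E} we obtain
\[
0\le E'(t_0)\le\big(C[\nabla v]_q-2k_DK^{m-1}\big)\|\nabla z(t_0)\|_2^2.
\]
The last factor is positive, so $K^{m-1}\le C[\nabla v]_q$. Since $[u]_\infty\le3K$, the lemma follows.
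\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{bdd}]
Note that $m>1$. Let $\frac n2<p<\infty$. Lemma \ref{key} with $q=2p$, together with Lemma \ref{lv} for $q=2p$ and $q=\infty$, shows that
\begin{equation}\label{master}
[u]_\infty^{m-1}+[v]_\infty\le C[uw]_p.
\end{equation}
By Lemma \ref{mass} and Lemma \ref{lw} with $r=1$ and $q=\infty$, it follows that
\begin{equation}\label{W}
[w]_\infty\le C[uw]_p^{\frac n{n+2}}.
\end{equation}
Since $\|u\|_p\le M^{\frac1p}\|u\|_\infty^{1-\frac1p}$, we infer that $[uw]_p\le C[u]_\infty^{1-\frac1p}[uw]_p^{\frac n{n+2}}$, that is,
\begin{equation}\label{N}
[uw]_p\le C[u]_\infty^{\gamma},\qquad\gamma:=\frac{n+2}2\Big(1-\frac1p\Big).
\end{equation}
As $p\downarrow\frac n2$, the exponent $\gamma$ tends to $\frac n2-\frac2n<m-1$. Fix $p$ such that $\gamma<m-1$. Then \eqref{master} and \eqref{N} give $[u]_\infty^{m-1}\le C[u]_\infty^\gamma$, whence $[u]_\infty\le C$.

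Now \eqref{master}--\eqref{N} bound $[v]_\infty$ and $[w]_\infty$, and Lemma \ref{lv} gives $[\nabla v]_\infty\le C[uw]_{2n}\le C$. These bounds do not depend on $T$, so $\Tm=\infty$ by Lemma \ref{local}.
\end{proof}

\subsection{Finite time blow-up ($\kappa=0$)}

In two and three dimensions the virus density stays bounded whatever $D$ is. For $\kappa=0$, a bound for short times goes back to \cite{TW21}, and a time-integrated bound based on the same chain of norms is \cite[Lemma 3.1]{BLL}.

\begin{lemma}\label{low}
Let $\kappa\in\{0,1\}$ and $n\in\{2,3\}$. Then $[v]_2+[w]_\infty\le C$. If $\kappa=0$, then $C$ depends only on $\Omega$, $M$ and an upper bound for $w_0$.
\end{lemma}

\begin{proof}
Since $n<4$, we may use Lemma \ref{lv} with $(p,q)=(1,2)$ and Lemma \ref{lw} with $(r,q)=(1,2)$. In view of Lemma \ref{mass}, they give
\[
[v]_2\le C[uw]_1\le C[w]_\infty\le C[v]_2^\theta
\]
with $\theta<1$. For $\kappa=0$ each of these constants depends only on the stated quantities.
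\end{proof}

For the rest of this subsection we are in the setting of Theorem \ref{blow}, with radial data satisfying \eqref{data}. The solution is radial by uniqueness. We take $M=\max\{\mu+\frac12\beta|\Omega|,\,2\varphi_*|\Omega|\}$, so that Lemmas \ref{mass} and \ref{low} hold uniformly for all such data. For $0<\rho<R$ put
\[
\psi(x):=1-\frac{|x|^n}{\rho^n},\qquad y(t):=\int_{B_\rho}u\psi\dd x.
\]

\begin{lemma}\label{moment}
There is a function $\omega$, the same for all such data, such that $\omega(\rho)\to0$ as $\rho\to0$ and
\[
|B_\rho|\,y'(t)\ge\frac{\chi\alpha}6\,y^2(t)-\omega(\rho)\qquad\text{for }0<t<\min\{1,\Tm\}.
\]
\end{lemma}

\begin{proof}
Let $\Phi(h):=\int_0^hD(s)\dd s$. As $\psi$ vanishes on $\partial B_\rho$,
\[
y'=-\int_{B_\rho}\nabla\Phi(u)\cdot\nabla\psi\dd x+\chi\int_{B_\rho}u\nabla v\cdot\nabla\psi\dd x+\int_{B_\rho}(\varphi-u-uw)\psi\dd x=:I_1+I_2+I_3.
\]
Below, $C$ is independent of $\rho$, $\varepsilon$, $t$ and the choice of the data. Lemmas \ref{mass} and \ref{low} give $I_3\ge-C$.

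Since $D(h)\to0$, for each $\varepsilon>0$ there is $b_\varepsilon>0$ with $\Phi(h)\le\varepsilon h+b_\varepsilon$ for all $h\ge0$. In $B_\rho$ we have $\Delta\psi=-2n(n-1)\rho^{-n}|x|^{n-2}\ge-C\rho^{-2}$. Hence
\[
I_1=\int_{B_\rho}\Phi(u)\Delta\psi\dd x+\frac n\rho\int_{\partial B_\rho}\Phi(u)\dd S\ge-C\rho^{-2}(\varepsilon+b_\varepsilon\rho^n).
\]

To estimate $I_2$, let $Q(r):=\int_{B_r}u\dd x$. For $t<1$ we have $w(t)\ge S(t)w_0\ge\alpha/3$, because $v\ge0$. Integrating the second equation of \eqref{sys} over $B_r$ and using radial symmetry, we find for $|x|=r<\rho$ that
\[
|B_\rho|\,\nabla v\cdot\nabla\psi=-|\partial B_r|\,v_r=\int_{B_r}(uw-v)\dd x\ge\frac\alpha3Q(r)-\|v\|_2|B_\rho|^{\frac12}.
\]
Moreover $\int_{B_\rho}u\,Q(|x|)\dd x=\int_0^\rho QQ'\dd r=\frac12Q^2(\rho)\ge\frac12y^2$. By Lemmas \ref{mass} and \ref{low}, therefore,
\[
|B_\rho|\,I_2\ge\frac{\chi\alpha}6\,y^2-C\rho^{\frac n2}.
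\]
As $\rho^{n-2}\le R^{n-2}$, the claim holds with $\omega(\rho):=C\inf_{\varepsilon>0}\big(\varepsilon+b_\varepsilon\rho^n+\rho^{n/2}\big)$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{blow}]
Let $c:=\chi\alpha\mu^2/192$. Choose $\rho\in(0,R)$ with $\omega(\rho)\le c$ and $M|B_\rho|<c$, and put $r_*:=\rho/2$. Since $\psi\ge\frac34$ on $B_{r_*}$, we have $y(0)\ge\frac38\mu>\frac14\mu$.

Let $0<t<\min\{1,\Tm\}$. By Lemma \ref{moment}, $|B_\rho|\,y'(t)\ge c$ whenever $y(t)\ge\frac14\mu$. Thus $y$ never falls to $\frac14\mu$ on this interval, and
\[
\frac{ct}{|B_\rho|}\le y(t)\le M.
\]
Hence $\min\{1,\Tm\}\le M|B_\rho|/c<1$, so that $\Tm<1$. Since $w$ is bounded by Lemma \ref{low}, Lemma \ref{local} shows that $u$ is unbounded.
\end{proof}

The radius $r_*$ depends on $D$ only through the numbers $b_\varepsilon$. If $D(h)\le K_Dh^{m-1}$ with $0<m<1$, then $\Phi(h)\le K_Dh^m/m$, so $D$ enters only through $m$ and $K_D$, as it does in \cite{WW}.

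\section{Global boundedness in the wider range}

To obtain Theorem \ref{wide} we only have to improve \eqref{N}. For $n\ge4$ we use the following bound, which is due to \cite{WW} for $\kappa=1$ and to \cite{BLLL} for $\kappa=0$. We include its proof.

\begin{lemma}\label{wr}
Let $n\ge3$ and $1\le r<\frac n{n-2}$. Then $[w]_r\le C$.
\end{lemma}

\begin{proof}
We have $w(t)=S(t)w_0+\int_0^tS(t-s)v(s)\dd s$ and $\frac n2\big(1-\frac1r\big)<1$. If $\kappa=1$, then $\|v\|_1\le M$, and \eqref{heat} gives the claim. If $\kappa=0$, then \eqref{rep} and \eqref{heat} give $\|v(s)\|_r\le C\|(uw)(s)\|_1=C\|v(s)\|_1$. Using also the integral of the third equation over $\Omega$, we get
\[
\|w(t)\|_r\le\|w_0\|_r+C\int_0^t{\rm e}^{s-t}\|v(s)\|_1\dd s\le\|w_0\|_r+C\|w(t)\|_1\le C.\qedhere
\]
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{wide}]
Again $m>1$, so \eqref{master}--\eqref{N} hold for every $p\in(\frac n2,\infty)$. As in the proof of Theorem \ref{bdd}, it suffices to find one such $p$ and an exponent $\gamma'<m-1$ with $[uw]_p\le C[u]_\infty^{\gamma'}$.

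{\it Case I: $n\in\{2,3\}$}. By Lemma \ref{low} we can take $\gamma'=1-\frac1p$, which tends to $1-\frac2n<m-1$ as $p\downarrow\frac n2$.

{\it Case II: $n\ge4$}. Let $1\le r<\frac n{n-2}$, so that $r<\frac n2<p$. Interpolation, Lemma \ref{wr}, Lemma \ref{lw} with $q=\infty$, and \eqref{master} give
\[
[uw]_p\le[u]_\infty[w]_p\le C[u]_\infty[w]_\infty^{1-\frac rp}\le C[u]_\infty[uw]_p^\eta,\qquad\eta:=\Big(1-\frac rp\Big)\frac n{n+2r}<1.
\]
So we can take $\gamma'=\frac1{1-\eta}$. As $r\uparrow\frac n{n-2}$ and $p\downarrow\frac n2$, we have $\eta\to1-\frac4n$ and hence $\gamma'\to\frac n4<m-1$.
\end{proof}

\end{document}
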